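\documentclass[10pt]{article}

\usepackage[top=0.9in,bottom=1.1in,left=1.05in,right=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MCP}{\mathcal{P}}
\newcommand{\MCL}{\mathcal{L}}
\newcommand{\MCW}{\mathcal{W}}
\newcommand{\MCH}{\mathcal{H}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dF}{\mathrm{D}_{\Phi}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}

\begin{document}

\title{A short proof of the dimension-free convergence of empirical measures}
\author{Claude}
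\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Hu and Long proved that empirical measures converge at a dimension-free rate in every integral probability metric whose test functions are uniformly Lipschitz and have small Rademacher complexity. We give a short proof of this result in its three forms: 1. for independent random vectors; 2. for independent processes, uniformly in time; 3. for McKean--Vlasov particle systems. All fluctuation estimates come from one martingale, which reveals the particles one at a time. For processes, this martingale moves a maximum over time intervals outside the expectation, so that only one short interval has to be examined. The modulus of continuity of the paths is then no longer needed, and Doob's $L^2$ inequality replaces the chaining argument for diffusions. The resulting theorem for processes has a weaker hypothesis and a smaller bound than the original.
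\end{abstract}

\section{Introduction}

A mean-field approximation is only as accurate as the empirical measure on which it rests. In the Wasserstein metric, the empirical measure of $n$ independent points in $\RR^d$, $d\ge3$, typically lies at distance $n^{-1/d}$ from their law \cite{Dudley,FG}. This is an instance of the curse of dimensionality.

Han, Hu and Long \cite{HHL} showed that the curse disappears for the integral probability metrics $\dF$ defined in Section~\ref{sec:ipm}. Their main convergence theorem gives the rate $n^{-1/2}$ for random vectors \cite[Theorem~2.7]{HHL}. They extend it, up to a logarithm, to a supremum over time, first for independent processes \cite[Theorem~2.11]{HHL} and then for interacting particles \cite[Theorem~4.3]{HHL}.

Their proof uses different tools at each stage. For vectors, it combines symmetrization with the Efron--Stein inequality and with tensorization and concentration theorems for transport inequalities. For processes, it freezes the paths, applies a bounded difference inequality to the Rademacher signs, takes a union bound over a time grid, and integrates the tail. The passage from the grid to $[0,T]$ requires the modulus of continuity, that is, the largest oscillation of a path over \emph{all} short intervals. For diffusions, a dimension-free bound on this modulus is obtained from an exponential supermartingale, chaining, and a transport inequality on path space \cite[Theorem~2.13 and Appendix~A]{HHL}.

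We avoid these steps by changing the order of the argument. Cut $[0,T]$ into $N$ intervals, and let $G_k$ be the supremum of the error over the $k$th one. The total error is exactly $\max_kG_k$. Each $G_k$ is $O(1/n)$-Lipschitz in each particle, and with second moments alone this implies
\begin{equation}\label{eq:idea}
 \EE\max_{k}G_k\le\max_{k}\EE G_k+O\Bigl(\sqrt{\tfrac{\log N}{n}}\Bigr).
\end{equation}
To bound $\EE G_k$ one needs only the fixed-time estimate and the oscillation of a path over \emph{one given} interval. For a diffusion, that oscillation is controlled by Doob's inequality.

The individual devices are known. Revealing one variable at a time is the method of Yurinskii \cite{Yurinskii}; see \cite{Pinelis} for variance bounds and \cite{BG,DGW} for its use with transport inequalities. Inequality \eqref{eq:idea} is a martingale form of Nemirovski's inequality \cite{DGVW,JN}, and we prove it with the usual smooth maximum (see, e.g., \cite{Chatterjee}). Its closest relative is the bound for the Rademacher complexity of a union in \cite[Lemma~2]{MPR}. That lemma would shorten the union bound in \cite{HHL}, but it acts on the signs with the paths frozen, and so it leaves the maximum over time inside the expectation over the paths. Bolley, Guillin and Villani \cite{BGV} also combine fixed-time bounds with increments over short intervals (see also \cite{Junne}), but they assume square-exponential moments and obtain dimension-dependent Wasserstein estimates. The coupling in Section~\ref{sec:mv} is the one of \cite{Sznitman}, as in \cite{HHL}. Our contribution is to apply \eqref{eq:idea} to the particles and to whole time intervals, which makes the rest of the machinery unnecessary.

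\medskip
We prove the following:
\begin{enumerate}
\item A single lemma gives the variance bound, the concentration bound and \eqref{eq:idea} (Lemma~\ref{lem:main});
\item The theorem for random vectors follows with its original constants (Theorem~\ref{thm:iid});
\item The theorem for processes holds with a local oscillation in place of the modulus of continuity (Theorem~\ref{thm:process}). This implies the original explicit bound and improves its power of $\log n$ when $\beta>1/2$ (Corollary~\ref{cor:hhl});
\item The McKean--Vlasov estimate follows from Doob's and Gronwall's inequalities (Theorem~\ref{thm:mv}).
\end{enumerate}
No result of \cite{HHL} is used. We do not revisit the other parts of that paper, such as its examples of test functions and its application to games.

\medskip
{\bf\noindent Notations.}
The Euclidean, Frobenius and maximum norms are $\|\cdot\|$, $\|\cdot\|_F$ and $|\cdot|_\infty$. The space $C([0,T];\RR^d)$ carries the norm $\|x\|_T=\sup_{t\le T}\|x_t\|$. We write $\MCL(U)$ for the law of $U$, $\MCP^p(\RR^d)$ for the laws with a finite $p$th moment, $\MCW_p$ for the Wasserstein metrics and $\MCH$ for relative entropy. For $\bx=(x^1,\dots,x^n)$, let $L_n(\bx)=\frac1n\sum_i\delta_{x^i}$. A law $\mu$ on a separable Banach space satisfies $\mathrm T_1(\kappa)$ if
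\[
 \MCW_1^2(\mu,\nu)\le2\kappa^2\,\MCH(\nu|\mu)\qquad\text{for all probability measures }\nu\ll\mu .
\]

\section{Integral Probability Metrics and Empirical Measures}\label{sec:ipm}

We work in the setting of \cite{HHL}.

\begin{defn}[\cite{Muller}]
The integral probability metric generated by a class $\Phi$ of functions on $\RR^d$ is
\[
 \dF(\mu,\mu')=\sup_{f\in\Phi}\Bigl|\int f\ud(\mu-\mu')\Bigr|,\qquad\mu,\mu'\in\MCP^1(\RR^d).
\]
\end{defn}

\begin{assu}[test functions]\label{assu:phi}
The class $\Phi$ has three properties:
\begin{enumerate}
\item[(a)] The only signed measure that annihilates every $f\in\Phi$ is zero;
\item[(b)] $A_1:=\sup_{f\in\Phi}\mathrm{Lip}(f)$ and $A_2:=\sup_{f\in\Phi}|f(0)|$ are finite;
\item[(c)] For some constant $A_3$, all $n\ge1$ and all $x^1,\dots,x^n\in\RR^d$,
\[
 \EE\sup_{f\in\Phi}\Bigl|\sum_{i=1}^n\xi_if(x^i)\Bigr|\le A_3\Bigl(\sum_{i=1}^n(\|x^i\|^2+1)\Bigr)^{1/2},
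\]
where $\xi_1,\dots,\xi_n$ are independent uniform signs.
\end{enumerate}
\end{assu}

By (b), for integrable random vectors $U,V$ and for $\bx,\by\in(\RR^d)^n$,
\begin{equation}\label{eq:coupling}
 \dF(\MCL(U),\MCL(V))\le A_1\EE\|U-V\|,\qquad
 \dF(L_n(\bx),L_n(\by))\le\frac{A_1}{n}\sum_{i=1}^n\|x^i-y^i\|.
\end{equation}
The suprema over $\Phi$ below are Lipschitz functions of the sample, and hence measurable.

\subsection{Fluctuation Analysis for Separately Lipschitz Functions}

\begin{lem}\label{lem:main}
Let $X^1,\dots,X^n$ be i.i.d.\ with law $\mu$ in a separable Banach space $E$, and suppose that $M^2:=\EE\|X^1\|_E^2<\infty$. For $1\le k\le N$, let $G_k=g_k(X^1,\dots,X^n)$, where $g_k:E^n\to\RR$ is $\ell$-Lipschitz in each argument. Then:
\begin{enumerate}
\item[(a)] $\mathrm{Var}(G_k)\le n\ell^2M^2$;
\item[(b)] $\EE\max_kG_k\le\max_k\EE G_k+2\ell M\sqrt{2n\log N}$;
\item[(c)] If $\mu$ satisfies $\mathrm T_1(\kappa)$, then $\PP(G_k-\EE G_k\ge a)\le\exp\bigl(-a^2/(2n\ell^2\kappa^2)\bigr)$ for all $a>0$.
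\end{enumerate}
\end{lem}

\begin{proof}
Put $G=(G_1,\dots,G_N)$, $S_i=\EE[G\,|\,X^1,\dots,X^i]-\EE G$ and $\Delta_i=S_i-S_{i-1}$. Thus $S_0=0$ and $S_n=G-\EE G$. Integrating out $X^{i+1},\dots,X^n$ preserves the Lipschitz bound in $X^i$. Hence, once $X^1,\dots,X^{i-1}$ are fixed,
\[
 \Delta_i=h(X^i)-\int h\ud\mu
\]
for a map $h:E\to\RR^N$ with $\ell$-Lipschitz components. Subtracting $h(0)$, we may assume that $|h(x)|_\infty\le\ell\|x\|_E$.

For claim (a), take $N=1$. The $\Delta_i$ are orthogonal, and each has conditional variance at most $\int h^2\ud\mu\le\ell^2M^2$.

For claim (b), note that $|\Delta_i|_\infty\le\ell(\|X^i\|_E+M)$, so $\EE|\Delta_i|_\infty^2\le4\ell^2M^2$. For $\lambda>0$, let
\[
 \psi(y)=\frac1\lambda\log\sum_{k=1}^Ne^{\lambda y_k}\ \ge\ \max_ky_k .
\]
The gradient $p=\nabla\psi(y)$ is a probability vector. The second derivative of $\psi$ in a direction $v$ is $\lambda[\sum_kp_kv_k^2-(\sum_kp_kv_k)^2]\le\lambda|v|_\infty^2$. By Taylor's formula,
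\[
 \psi(S_i)\le\psi(S_{i-1})+\nabla\psi(S_{i-1})\cdot\Delta_i+\frac\lambda2|\Delta_i|_\infty^2 .
\]
The middle term has mean zero. Summing over $i$ gives
\[
 \EE\max_kG_k-\max_k\EE G_k\le\EE\psi(S_n)\le\frac{\log N}{\lambda}+2\lambda n\ell^2M^2,
\]
and we take the infimum over $\lambda$.

For claim (c), take $N=1$ and $\lambda>0$. If $h$ is bounded and $\ell$-Lipschitz, let $\nu$ be the probability measure proportional to $e^{\lambda h}\mu$, and put $H=\MCH(\nu|\mu)$. Then
\[
 \log\int e^{\lambda(h-\int h\ud\mu)}\ud\mu=\lambda\int h\ud(\nu-\mu)-H\le\lambda\ell\kappa\sqrt{2H}-H\le\frac{\lambda^2\ell^2\kappa^2}{2}.
\]
Truncation and Fatou's lemma extend the final bound to every $\ell$-Lipschitz $h$. Applying it conditionally to $\Delta_n,\dots,\Delta_1$ in turn gives $\EE e^{\lambda S_n}\le e^{n\lambda^2\ell^2\kappa^2/2}$. Now use Markov's inequality with $\lambda=a/(n\ell^2\kappa^2)$.
\end{proof}

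\subsection{Convergence Analysis for Random Vectors}

The next statement is \cite[Theorem~2.7]{HHL}.

\begin{thm}\label{thm:iid}
Let Assumption~\ref{assu:phi} hold.
\begin{enumerate}
\item[(a)] $\dF$ is a metric on $\MCP^1(\RR^d)$, and $\dF\le A_1\MCW_1\le A_1\MCW_2$.
\item[(b)] For every compact $K\subset\RR^d$, $\dF$ metrizes weak convergence of probability measures on $K$.
\item[(c)] Let $X^1,\dots,X^n$ be i.i.d.\ with law $\mu\in\MCP^2(\RR^d)$. Put $M^2=\EE\|X^1\|^2$ and $\bar\mu^n=L_n(X^1,\dots,X^n)$. Then
\[
 \EE\,\dF(\mu,\bar\mu^n)\le2A_3\sqrt{\frac{M^2+1}{n}},\qquad
 \EE\,\dF^2(\mu,\bar\mu^n)\le\frac{A_1^2M^2+4A_3^2(M^2+1)}{n}.
\]
\item[(d)] If moreover $\mu$ satisfies $\mathrm T_1(\kappa)$, then for all $a>0$,
\[
 \PP\Bigl(\dF(\mu,\bar\mu^n)\ge2A_3\sqrt{\tfrac{M^2+1}{n}}+a\Bigr)\le\exp\Bigl(-\frac{na^2}{2A_1^2\kappa^2}\Bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
For claim (a), $\dF$ is a pseudometric by its form and separates points by Assumption~\ref{assu:phi}~(a). The comparisons follow from \eqref{eq:coupling} and Jensen's inequality.

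For claim (b), the probability measures on $K$ form a weakly compact set, on which $\MCW_1$ metrizes weak convergence \cite[Theorem~6.9]{Villani}. By (a), the identity from this compact space to the same set with the metric $\dF$ is continuous. It is therefore a homeomorphism.

For claims (c) and (d), let $(\tilde X^i)$ be an independent copy of the sample. The standard symmetrization gives
\[
 n\,\EE\,\dF(\mu,\bar\mu^n)
 \le\EE\sup_{f\in\Phi}\Bigl|\sum_i\xi_i\bigl(f(X^i)-f(\tilde X^i)\bigr)\Bigr|
 \le2\,\EE\sup_{f\in\Phi}\Bigl|\sum_i\xi_if(X^i)\Bigr|
 \le2A_3\sqrt{n(M^2+1)}.
\]
The first step uses Jensen's inequality and the freedom to exchange $X^i$ with $\tilde X^i$. The last uses Assumption~\ref{assu:phi}~(c) and Jensen's inequality. By \eqref{eq:coupling}, $\bx\mapsto\dF(\mu,L_n(\bx))$ is $(A_1/n)$-Lipschitz in each argument, so the other two bounds follow from Lemma~\ref{lem:main}~(a) and (c).
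\end{proof}

\subsection{Convergence Analysis for Continuous Processes}

Let $X$ be a continuous process on $[0,T]$ with law $\mu$ and marginals $\mu_t$. Its \emph{local oscillation} is
\[
 \omega(h)=\sup_{0\le s\le T-h}\ \EE\sup_{s\le t\le s+h}\|X_t-X_s\|,\qquad0<h\le T .
\]
The supremum over $s$ stands outside the expectation.

\begin{thm}\label{thm:process}
Let Assumption~\ref{assu:phi} hold, and suppose that $M^2:=\EE\|X\|_T^2<\infty$. For independent copies $X^1,\dots,X^n$ of $X$, put $\bar\mu_t^n=L_n(X_t^1,\dots,X_t^n)$ and $Z_n=\sup_{t\le T}\dF(\mu_t,\bar\mu_t^n)$. For any integer $N\ge1$, let
\[
 \phi(n,N)=2A_3\sqrt{\frac{M^2+1}{n}}+2A_1M\sqrt{\frac{2\log N}{n}}+2A_1\,\omega\Bigl(\frac TN\Bigr).
\]
\begin{enumerate}
\item[(a)] $\EE Z_n\le\phi(n,N)$ and $\EE Z_n^2\le A_1^2M^2/n+\phi(n,N)^2$.
\item[(b)] If $\mu$ satisfies $\mathrm T_1(\kappa)$, then $\PP(Z_n\ge\phi(n,N)+a)\le\exp\bigl(-na^2/(2A_1^2\kappa^2)\bigr)$ for all $a>0$.
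\end{enumerate}
\end{thm}

\begin{proof}
Cover $[0,T]$ by $N$ closed intervals $I_k$ of length $T/N$, and set
\[
 G_k=\sup_{t\in I_k}\dF(\mu_t,\bar\mu_t^n),\qquad\text{so that}\quad Z_n=\max_kG_k .
\]
If $s$ is the left endpoint of $I_k$ and $t\in I_k$, then by \eqref{eq:coupling},
\[
 \dF(\mu_t,\bar\mu_t^n)\le A_1\EE\|X_t-X_s\|+\dF(\mu_s,\bar\mu_s^n)+\frac{A_1}{n}\sum_{i=1}^n\|X_t^i-X_s^i\|.
\]
Hence Theorem~\ref{thm:iid}~(c) gives $\EE G_k\le2A_3\sqrt{(M^2+1)/n}+2A_1\omega(T/N)$.

Again by \eqref{eq:coupling}, each $G_k$, and also $Z_n$, is $(A_1/n)$-Lipschitz in each path for the norm $\|\cdot\|_T$. Lemma~\ref{lem:main}~(b) now yields $\EE Z_n\le\phi(n,N)$. The other two bounds follow from Lemma~\ref{lem:main}~(a) and (c), applied to $Z_n$.
\end{proof}

The hypothesis in \cite{HHL} is that, for some $Q,\alpha,\beta>0$,
\begin{equation}\label{eq:global}
 \EE\sup_{|t-s|\le h}\|X_t-X_s\|\le Qh^\alpha\log^\beta(2T/h),\qquad0<h\le T .
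\end{equation}
The left side dominates $\omega(h)$. The following corollary therefore contains \cite[Theorem~2.11]{HHL}.

\begin{cor}\label{cor:hhl}
In Theorem~\ref{thm:process}, suppose that $\omega(h)\le Qh^\alpha\log^\beta(2T/h)$ for $0<h\le T$, and put $A=\max\{A_1,A_2\}$. Then claims (a) and (b) hold with $\phi(n,N)$ replaced by
\[
 \phi(n)=2\Biggl[\frac{A_3+8A}{\sqrt n}+8A\sqrt{\frac{\log(2^{2\alpha}n)}{2\alpha n}}\Biggr]\sqrt{M^2+1}
 +\frac{2A_1QT^\alpha}{\sqrt n}\Bigl(\frac{\log(2^{4\alpha}n)}{2\alpha}\Bigr)^{\beta}.
\]
They also hold with a quantity of order $\sqrt{(\log n)/n}$, whatever the value of $\beta$.
\end{cor}

\begin{proof}
Take $N=\lceil n^{1/(2\alpha)}\rceil\le2n^{1/(2\alpha)}$. Then $N^{-\alpha}\le n^{-1/2}$, $\log N\le\log(2^{2\alpha}n)/(2\alpha)$ and $\log(2N)\le\log(2^{4\alpha}n)/(2\alpha)$. Thus $\phi(n,N)\le\phi(n)$ term by term. For the last assertion take $N=\lceil n^{1/\alpha}\rceil$, which gives $\omega(T/N)=O(n^{-1}\log^\beta n)$.
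\end{proof}

\begin{rem}
The hypothesis on $\omega$ is strictly weaker than \eqref{eq:global}. Let $d=T=1$ and $X_t=\min\{1,(t-U)_+/\epsilon\}$, where $U$ is uniform on $[0,1]$ and $\epsilon\in(0,1]$ is independent of $U$. Integrating over $U$ gives $\omega(h)\le h$. For $h\le1/2$, however, the left side of \eqref{eq:global} is at least $\frac12\PP(\epsilon\le h)$, which may decay more slowly than every power of $h$.
\end{rem}

\section{Application to McKean--Vlasov Particle Systems}\label{sec:mv}

On a filtered probability space, let $W,W^1,\dots,W^n$ be independent $m$-dimensional Brownian motions. Let $\eta,\eta^1,\dots,\eta^n$ be i.i.d.\ random vectors in $\RR^d$ that are measurable at time $0$. We compare the two equations
\begin{align}
 \ud X_t^{n,i}&=B(t,X_t^{n,i},\bar\mu_t^n)\ud t+\Sigma(t,X_t^{n,i},\bar\mu_t^n)\ud W_t^i,& X_0^{n,i}&=\eta^i,\label{eq:particles}\\
 \ud X_t&=B(t,X_t,\mu_t)\ud t+\Sigma(t,X_t,\mu_t)\ud W_t,& X_0&=\eta,\label{eq:limit}
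\end{align}
where now $\bar\mu_t^n=L_n(X_t^{n,1},\dots,X_t^{n,n})$ and $\mu_t=\MCL(X_t)$.

\begin{assu}[coefficients]\label{assu:mv}
The maps $B$ and $\Sigma$ are measurable, with values in $\RR^d$ and $\RR^{d\times m}$. There is a constant $K$ such that $\EE\|\eta\|^2\le K^2$ and, for all $t\le T$, $x,x'\in\RR^d$ and $\nu,\nu'\in\MCP^2(\RR^d)$,
\begin{gather*}
 \|B(t,x,\nu)-B(t,x',\nu')\|^2+\|\Sigma(t,x,\nu)-\Sigma(t,x',\nu')\|_F^2\le K^2\bigl(\|x-x'\|^2+\dF^2(\nu,\nu')\bigr),\\
 \|B(t,0,\delta_0)\|+\|\Sigma(t,0,\delta_0)\|_F\le K .
\end{gather*}
\end{assu}

The next statement is \cite[Theorem~4.3]{HHL}, with the two small corrections explained in Remark~\ref{rem:const}.

\begin{thm}\label{thm:mv}
Let Assumptions~\ref{assu:phi} and \ref{assu:mv} hold.
\begin{enumerate}
\item[(a)] Equations \eqref{eq:particles} and \eqref{eq:limit} have unique adapted square-integrable solutions.
\item[(b)] $\EE\|X^{n,i}\|_T^2\le C$ and $\EE\|X\|_T^2\le C$, where $C$ depends only on $K$, $T$ and $A_1$.
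\item[(c)] For $n\ge2$ and a constant $C$ depending only on $K$, $T$, $A_1$ and $A_3$,
\[
 \EE\sup_{t\le T}\dF^2(\mu_t,\bar\mu_t^n)\le C\,\frac{\log n}{n}.
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:const}
The restriction $n\ge2$ is needed because $\log1=0$. In \cite{HHL}, the statement of claim (b) lists only $K$ and $T$, although the proof allows dependence on $A_1$. This dependence is necessary. Take $d=1$ and add the function $x\mapsto ax$ to an admissible class, which keeps it admissible. The data $B=a\int y\ud\nu(y)$, $\Sigma=0$, $\eta=1$ then satisfy Assumption~\ref{assu:mv} with $K=1$, while $X_t=e^{at}$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:mv}]
For claim (a), we use the classical existence theorem \cite[Theorem~4.21]{CD}. It states that \eqref{eq:limit} has a unique solution with $\EE\|X\|_T^2<\infty$ if $\eta\in L^2$ and the coefficients are bounded at $(0,\delta_0)$ and Lipschitz for $\|\cdot\|$ and $\MCW_2$, uniformly in $t$. It applies because $\dF\le A_1\MCW_2$. By \eqref{eq:coupling}, \eqref{eq:particles} is an ordinary Lipschitz SDE in $\RR^{nd}$, so the same conclusion holds for it.

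The remaining claims use one estimate. If $\ud V_t=b_t\ud t+\sigma_t\ud W_t$, then the Cauchy--Schwarz inequality, Doob's $L^2$ inequality and It\^o's isometry give, in any dimension,
\begin{equation}\label{eq:doob}
 \EE\sup_{s\le r\le t}\|V_r-V_s\|^2\le(2T+8)\int_s^t\EE\bigl(\|b_r\|^2+\|\sigma_r\|_F^2\bigr)\ud r .
\end{equation}

For claim (b), let $v(t)<\infty$ be the maximum of $\EE\sup_{s\le t}\|V_s\|^2$ over $V\in\{X,X^{n,1},\dots,X^{n,n}\}$. By \eqref{eq:coupling}, both $\dF^2(\mu_t,\delta_0)$ and $\EE\,\dF^2(\bar\mu_t^n,\delta_0)$ are at most $A_1^2v(t)$. The coefficients of each such $V$ therefore satisfy
\begin{equation}\label{eq:growth}
 \EE\bigl(\|b_t\|^2+\|\sigma_t\|_F^2\bigr)\le2K^2+2K^2(1+A_1^2)\,v(t).
\end{equation}
Now \eqref{eq:doob} gives $v(t)\le C+C\int_0^tv(s)\ud s$, and Gronwall's inequality gives $v(T)\le C$.

For claim (c), \eqref{eq:doob}, \eqref{eq:growth} and claim (b) show that $X$ has local oscillation $\omega(h)\le C\sqrt h$. Let $Y^i$ solve
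\[
 \ud Y_t^i=B(t,Y_t^i,\mu_t)\ud t+\Sigma(t,Y_t^i,\mu_t)\ud W_t^i,\qquad Y_0^i=\eta^i .
\]
This is a Lipschitz SDE which $X$ also solves, with data $(\eta,W)$, so the $Y^i$ are independent copies of $X$. Theorem~\ref{thm:process}~(a) with $N=n$ gives
\[
 \varepsilon_n:=\EE\sup_{t\le T}\dF^2\bigl(\mu_t,L_n(Y_t^1,\dots,Y_t^n)\bigr)\le C\,\frac{\log n}{n}.
\]
Put $u(t)=\max_i\EE\sup_{s\le t}\|X_s^{n,i}-Y_s^i\|^2<\infty$. By the triangle inequality and \eqref{eq:coupling},
\begin{equation}\label{eq:transfer}
 \EE\sup_{s\le t}\dF^2(\mu_s,\bar\mu_s^n)\le2\varepsilon_n+2A_1^2u(t).
\end{equation}
Apply \eqref{eq:doob} to $X^{n,i}-Y^i$, and then use Assumption~\ref{assu:mv} and \eqref{eq:transfer}. This gives $u(t)\le C\int_0^t(\varepsilon_n+u(s))\ud s$. Hence $u(T)\le C\varepsilon_n$ by Gronwall's inequality, and \eqref{eq:transfer} at $t=T$ is the claim.
\end{proof}

\section{Conclusion}

The convergence theorems of \cite{HHL} for vectors, processes and particle systems follow from symmetrization at a fixed time and one martingale lemma. The Rademacher condition enters only in the fixed-time mean, and everything after that uses just the Lipschitz bound \eqref{eq:coupling}. Because the maximum over time intervals is moved outside the expectation, $L^2$ estimates suffice for the diffusion. For special classes of test functions, the remaining logarithm is removed in \cite[Appendix~B]{HHL}. The present argument does not determine how far it can be reduced under Assumption~\ref{assu:phi} alone.

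\end{document}
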